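\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Sharp convergence rates for Hamilton-Jacobi equations\\ with an oscillatory interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two media in $\R^d$, each with its own dynamics and running cost, meet along a periodic graph whose period and amplitude are of order $\epsilon$. For a $C^2$ graph in the plane, Achdou, Oudet and Tchou proved that the value function converges to the solution of an effective transmission problem. We find the optimal rate of this convergence, in every dimension and for every nonconstant continuous graph. It is $\inf_h(\omega(h)+\epsilon/h)$ for costs with a concave modulus of continuity $\omega$. For Lipschitz data it is thus $\epsilon^{1/2}$, and analytic data do no better. If the position affects the speed of each control but not its direction, the rate improves to $\epsilon^{s/(1+s)}$ for $C^{1,s-1}$ data, $1<s\le2$, and saturates at $\epsilon^{2/3}$.
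\end{abstract}

\section{Introduction}
This paper is about the size of the error made when a rapidly oscillating interface in an optimal control problem is replaced by a flat one. The problem was introduced by Achdou, Oudet and Tchou in \cite{AOT}. The dynamics and the running cost jump across a periodic graph $\Gamma_\epsilon$, on which the controls of the two sides cannot be mixed. The main theorem of \cite{AOT} says that, in dimension two and for a $C^2$ graph, the value function $v_\epsilon$ tends to the solution $v$ of a transmission problem across a line $\Gamma$. The oscillations survive in a tangential Hamiltonian $E$ on $\Gamma$. The proof, related to that of Galise, Imbert and Monneau \cite{GIM}, uses relaxed semi-limits and gives no rate. The later results of Achdou and Tchou \cite{AT} on two-scale interfaces, and of Achdou and Le Bris \cite{ALB1,ALB2} on defects, are also qualitative. We know of no earlier error estimate for this problem.

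Rates are known for continuous coercive Hamiltonians $H(x,x/\epsilon,p)$ that are periodic in all directions. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained $\epsilon^{1/3}$. In the convex case, Tran and Yu \cite{TY} obtained the optimal rate $\epsilon$ when there is no slow variable, by means of a curve cutting lemma of Burago; see also Tu \cite{Tu} for a class of one-dimensional problems with a slow variable. The closest work to ours is that of Han and Jang \cite{HJ}. For convex Hamiltonians that are Lipschitz in the slow variable, they proved the rate $\epsilon^{1/2}$, with examples on its sharpness for the Cauchy problem. The balance between a freezing error $h$ and a homogenization error $\epsilon/h$, which appears in our first theorem, is theirs. These results do not apply here, since the Hamiltonian is discontinuous, is not periodic in the normal direction, and is coercive only near $\Gamma$.

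We will compare $v_\epsilon$ with $v_\eta$ for two arbitrary small parameters. Averaging $v_\eta$ over many cells produces approximate subcorrectors which depend smoothly on the slow variable, and we evaluate them along the trajectories of the problem at scale $\epsilon$. The main difficulty is to go beyond the exponent $1/2$. The coefficients can then no longer be frozen, and their first order variation has to be accounted for exactly, including during the short excursions away from the interface.

The rest of \S~1 contains the setting and the statements. Three tools are prepared in \S~\ref{sec:tools}, and the effective problem is studied in \S~\ref{sec:eff}. The key inequality is proved in \S~\ref{sec:transfer}. The error estimates are deduced from it in \S~\ref{sec:proofs}, and \S~\ref{sec:opt} shows that they are optimal.

\subsection{The geometry}
Let $d\ge2$ and $n=d-1$, and write $x=(x_1,x')\in\R\times\R^n$. A prime always denotes a tangential part; time derivatives are written with a dot. Let $g:\R^n\to\R$ be continuous and $\Z^n$-periodic. With $\sigma^L=-1$ and $\sigma^R=1$, set
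\[
\Omega^i_\epsilon=\{x:\ \sigma^i(x_1-\epsilon g(x'/\epsilon))>0\},\qquad \Omega^i=\{x:\ \sigma^ix_1>0\},\qquad i=L,R.
\]
Their boundaries are $\Gamma_\epsilon$ and $\Gamma=\{x_1=0\}$. At the unit scale, the interface lies in the strip
\[
S=\{y:\ |y_1|\le b\},\qquad b=\|g\|_\infty+1.
\]
A function of $y$ is called periodic if it is $\Z^n$-periodic in $y'$.

\subsection{The optimal control problem}
\subsubsection{Standing assumptions}
We fix $\lambda>0$ and two disjoint nonempty compact subsets $A^L,A^R$ of a metric space. For $i=L,R$, we make the assumptions of \cite{AOT}.
\begin{description}
\item{[H0]} $f^i:\R^d\times A^i\to\R^d$ is continuous, bounded by $M_f$, and $L_f$-Lipschitz in $x$, with $L_f>0$.
\item{[H1]} $\ell^i:\R^d\times A^i\to\R$ is continuous and bounded by $M_\ell$. It has a nondecreasing modulus of continuity $\omega_\ell$ in $x$, independent of $a$.
\item{[H2]} For every $x$, the set $\{(f^i(x,a),\ell^i(x,a)):a\in A^i\}$ is convex.
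\item{[H3]} For some $\delta_0>0$ and all $x\in\Gamma$, the set $F^i(x)=f^i(x,A^i)$ contains $B(0,\delta_0)$.
\end{description}
In \cite{AOT}, [H3] is imposed on the interfaces $\Gamma_\epsilon$, which implies it on $\Gamma$. Set
\[
r=\min\Big(1,\frac{\delta_0}{2L_f}\Big),\qquad \Sigma=\{|x_1|<r\},\qquad \epsilon_0=\frac r{8b}.
\]
Comparing support functions shows that $\overline B(0,\delta_0/2)\subset F^i(x)$ for $x\in\Sigma$.

The next assumption, in which $1<s\le2$, is made only where it is mentioned.
\begin{description}
\item{[H4]$_s$} $f^i(x,a)=\kappa^i(x,a)f^i(0,a)$ for a scalar Borel function $\kappa^i$ with $\inf\kappa^i>0$. The functions $\kappa^i(\cdot,a)$ and $\ell^i(\cdot,a)$ are bounded in $C^{1,s-1}(\R^d)$, uniformly in $a$.
\end{description}
It allows all dynamics independent of $x$, as well as eikonal dynamics $\kappa^i(x)a$.

\subsubsection{The value function}
Let $0<\epsilon\le\epsilon_0$. An \emph{$\epsilon$-trajectory} is a Lipschitz curve $\gamma$ together with a measurable control $a$ such that, for a.e.\ $t$ and some $i(t)\in\{L,R\}$,
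\[
a(t)\in A^{i(t)},\qquad \gamma(t)\in\overline{\Omega^{i(t)}_\epsilon},\qquad \dot\gamma(t)=f^{i(t)}(\gamma(t),a(t)).
\]
We write $\ell(t)=\ell^{i(t)}(\gamma(t),a(t))$. The value function is
\[
v_\epsilon(x)=\inf\int_0^\infty e^{-\lambda t}\ell(t)\,dt,
\]
the infimum being over the $\epsilon$-trajectories starting from $x$.

\begin{proposition}\label{prop:basic}
The function $v_\epsilon$ is continuous, bounded by $M_\ell/\lambda$, and Lipschitz in $\Sigma$ with constant $4M_\ell/\delta_0$. It satisfies the dynamic programming principle, and is a viscosity solution of $\lambda u+H^i(x,Du)=0$ in $\Omega^i_\epsilon$, where
\begin{equation}\label{eq:H}
H^i(x,p)=\max_{a\in A^i}\big(-p\cdot f^i(x,a)-\ell^i(x,a)\big).
\end{equation}
\end{proposition}
\begin{proof}
The arguments are standard, see \cite{BCD}. By measurable selection, every curve in $\Sigma$ with speed at most $\delta_0/2$ is an $\epsilon$-trajectory. Hence trajectories exist from every point, and the bound and the dynamic programming principle follow. Running along segments gives the Lipschitz estimate. For continuity outside $\Sigma$, use the same control from two nearby points until the first trajectory reaches $|x_1|=r/2$ or a large time has elapsed, and apply Gronwall's lemma. The equation in the open sets $\Omega^i_\epsilon$ follows from dynamic programming.
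\end{proof}

\subsection{The effective problem}
For $x\in\Gamma$, let $H^{+,i}(x,p)$ be the maximum in \eqref{eq:H} restricted to the controls with $\sigma^if^i_1(x,a)\ge0$. For $x',p'\in\R^n$, let $E(x',p')$ be the infimum of the numbers $e$ for which some periodic Lipschitz function $\chi$ on $S$ satisfies
\begin{equation}\label{eq:cell}
H^i\big((0,x'),(0,p')+D\chi(y)\big)\le e\qquad\text{for a.e. }y\in S\cap\Omega^i_1,\quad i=L,R.
\end{equation}
This is the analogue of the classical inf-max formula of \cite{CIPP}. The effective problem is
\begin{align}
\lambda v+H^i(x,Dv)&=0\quad\text{in }\Omega^i,\label{eq:eff1}\\
\lambda v+\max\big(E(x',D_{x'}v),\,H^{+,L}(x,Dv^L),\,H^{+,R}(x,Dv^R)\big)&=0\quad\text{on }\Gamma.\label{eq:eff2}
\end{align}
Viscosity solutions are understood as in \cite{AOT}. The test-functions are the continuous functions $\varphi$ whose restrictions $\varphi^i$ to $\overline{\Omega^i}$ are $C^1$, and only \eqref{eq:eff2} is tested at the points of $\Gamma$.

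\subsection{Main results}
\begin{theorem}\label{th:1}
Problem \eqref{eq:eff1}--\eqref{eq:eff2} has a unique bounded continuous viscosity solution $v$, and for $0<\epsilon\le\epsilon_0$,
\[
\|v_\epsilon-v\|_{L^\infty(\R^d)}\le C\inf_{0<h\le1}\Big(\omega_\ell(h)+h+\frac\epsilon h\Big).
\]
The constant $C$ depends only on $d,\lambda,L_f,M_f,M_\ell,\delta_0$ and $\|g\|_\infty$.
\end{theorem}

\begin{theorem}\label{th:2}
Under {\rm[H4]$_s$}, $\ \|v_\epsilon-v\|_{L^\infty(\R^d)}\le C\epsilon^{s/(1+s)}$ for $0<\epsilon\le\epsilon_0$. Here $C$ also depends on the bounds in {\rm[H4]$_s$}.
\end{theorem}

\begin{theorem}\label{th:3}
Let $d\ge2$ and $\lambda>0$, and let $g$ be any nonconstant continuous periodic function. In each of the following cases there are data satisfying {\rm[H0]--[H3]}, independent of $\epsilon$, and a constant $c>0$, such that $v(0)-v_\epsilon(0)\ge c\,\mathcal R(\epsilon)$ for all small $\epsilon$.
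\begin{enumerate}
\item[(a)] The dynamics do not depend on $x$, $\omega_\ell=2\omega$ for a prescribed increasing concave modulus $\omega$, and $\mathcal R(\epsilon)=\inf_{0<h\le1}(\omega(h)+h+\epsilon/h)$.
\item[(b)] The dynamics do not depend on $x$, {\rm[H4]$_s$} holds for a prescribed $s\in(1,2]$, and $\mathcal R(\epsilon)=\epsilon^{s/(1+s)}$. If $s=2$, the costs are analytic in $x$, with bounded derivatives of every order.
\item[(c)] The dynamics and costs are analytic in $x$, with bounded derivatives of every order, and $\mathcal R(\epsilon)=\epsilon^{1/2}$.
\end{enumerate}
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item When $d=2$ and $g\in C^2$, $E$ is the Hamiltonian constructed in \cite{AOT}, see Remark~\ref{rem:E}. So Theorem~\ref{th:1} contains the main theorem of that paper, and Theorem~\ref{th:3} shows that the rate is optimal under its hypotheses.
\item For costs that are H\"older continuous of order $\alpha\in(0,1]$, the optimal exponent is $\alpha/(1+\alpha)$. By (c), smoothness alone does not raise it above $1/2$, so the condition on the form of $f^i$ cannot be removed from Theorem~\ref{th:2}. With that condition, by (b), smoothness does not raise it above $2/3$.
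\item Although $\Gamma_\epsilon$ is at distance $O(\epsilon)$ from $\Gamma$, the rate $O(\epsilon)$ thus fails in general, for every nonconstant $g$.
\item The constants involve no regularity of $g$. For example, the estimates hold uniformly in the integer $k\ge1$ for the interfaces $x_1=\epsilon g(kx'/\epsilon)$, with $E$ computed from $g(k\,\cdot)$.
\end{enumerate}

\section{Lipschitz subsolutions near the interface}\label{sec:tools}
We will later add tangential variables on which $g$ does not depend. For this reason, here and in \S~\ref{sec:transfer}, we work in $\R^{1+N}$ with $N\ge1$ arbitrary, keeping the notation $g$, $\Omega^i_\eta$, $S$.

Fix an even $C^\infty$ probability density $\rho$ on $\R^N$, positive in the open unit ball and zero outside it. Set $\rho_h=h^{-N}\rho(\cdot/h)$.

\subsection{Integration along curves}
\begin{lemma}\label{lem:chain}
Let $w:\R^{1+N}\to\R$ and $\zeta:[t_0,t_1]\to\R^{1+N}$ be Lipschitz. Let $i(\cdot)$ be measurable with $\zeta(t)\in\overline{\Omega_\eta^{i(t)}}$ a.e., and let $\Lambda_t$ be affine functions whose coefficients are bounded and measurable in $t$. Suppose that for some $\beta>0$ and a.e.\ $t$,
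\[
-Dw(X)\cdot\dot\zeta(t)\le\Lambda_t(X)\qquad\text{for a.e. }X\in\Omega_\eta^{i(t)}\cap B(\zeta(t),\beta).
\]
Then $w(\zeta(t_0))-w(\zeta(t_1))\le\int_{t_0}^{t_1}\Lambda_t(\zeta(t))\,dt$.
\end{lemma}
\begin{proof}
Fix $i$. The set $O=\{z:\sigma^iz_1>\eta\|g(\cdot+z'/\eta)-g\|_\infty\}$ is open, its closure contains $0$, and $\overline{\Omega^i_\eta}+O\subset\Omega^i_\eta$. By Fubini's theorem, almost every small $z\in O$ satisfies
\[
-\frac d{dt}w(\zeta(t)+z)\le\Lambda_t(\zeta(t)+z)\qquad\text{a.e. on }\{t:i(t)=i\}.
\]
As $z\to0$, the left side converges weakly-$*$ in $L^\infty(t_0,t_1)$. Hence the inequality holds for $z=0$. Doing this for both values of $i$ and integrating proves the lemma.
\end{proof}

\subsection{Extension outside the strip}
\begin{lemma}\label{lem:ext}
Let $U(y)=p'\cdot y'+\chi(y)$, with $\chi$ periodic and Lipschitz on $S$. Then $\chi$ has a periodic Lipschitz extension to $\R^{1+N}$ with the following property. For $i=L,R$, every closed convex set that contains $DU$ a.e.\ in $S\cap\Omega^i_1$ contains $DU$ a.e.\ in $\Omega^i_1$.
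\end{lemma}
\begin{proof}
Let $K^i$ be the closed convex hull of the essential range of $DU$ on $S\cap\Omega^i_1$, and let $\psi^i$ be its support function. The slab $S^i=\{b-1\le\sigma^iy_1\le b\}$ is convex and its interior lies in $\Omega^i_1$. Therefore
\begin{equation}\label{eq:supp}
U(y)-U(\tilde y)\le\psi^i(y-\tilde y)
\end{equation}
for $y,\tilde y\in S^i$. Since $\psi^i$ is subadditive, the McShane extension $\inf_{\tilde y\in S^i}(U(\tilde y)+\psi^i(y-\tilde y))$ is finite, equals $U$ on $S^i$, and satisfies \eqref{eq:supp} in the whole space. So its gradient lies in $K^i$ a.e. It differs from $p'\cdot y'$ by a periodic function, and we use it to define $U$ for $\sigma^iy_1>b$.
\end{proof}

\subsection{Averaging over the cells}
The next construction is a weighted average of the unfolding operator of Cioranescu, Damlamian and Griso \cite{CDG}. Let $w$ be $M$-Lipschitz and $\eta>0$. For $y\in S$ and $z\in\R^N$, set
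\[
\pi_y(z)=\eta(y_1,y'+\nu),\qquad\text{where }\nu\in\Z^N\text{ and }z\in\eta\big(y'+\nu+[0,1)^N\big).
\]
Then $|\pi_y(z)-(0,z)|\le(b+\sqrt N)\eta$, and $\pi_y(z)\in\Omega^i_\eta$ whenever $y\in\Omega^i_1$. For $k\in C_c^\infty(\R^N)$, define
\[
p_k=\int k(z)\,D_zw(0,z)\,dz,\qquad \chi_k(y)=\frac1\eta\int k(z)\big(w(\pi_y(z))-w(0,z)\big)dz.
\]
Both depend linearly on $k$.

\begin{lemma}\label{lem:avg}
The function $\chi_k$ is periodic and Lipschitz on $S$. With $C=C(N,M,b)$, we have $\|\chi_k\|_{L^\infty(S)}\le C\|k\|_{L^1}$ and, for a.e.\ $y\in S$,
\[
\Big|(0,p_k)+D\chi_k(y)-\int k(z)\,Dw(\pi_y(z))\,dz\Big|\le C\eta\|Dk\|_{L^1}.
\]
\end{lemma}
\begin{proof}
Periodicity and the first bound are immediate. The sum
\[
\int k(z)\,w(\pi_y(z))\,dz=\sum_{\nu\in\Z^N}w\big(\eta(y_1,y'+\nu)\big)\int_{\eta(y'+\nu+[0,1)^N)}k
\]
is locally finite, and each term is a Lipschitz function times a smooth one. The product rule gives, for a.e.\ $y$,
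\[
D\chi_k(y)=\int k(z)\,Dw(\pi_y(z))\,dz+\Big(0,\int Dk(z)\,w(\pi_y(z))\,dz\Big).
\]
The last integral differs from $\int Dk(z)w(0,z)\,dz=-p_k$ by at most $C\eta\|Dk\|_{L^1}$.
\end{proof}

\section{A comparison principle for \eqref{eq:eff1}--\eqref{eq:eff2}}\label{sec:eff}
\subsection{Properties of $E$}
\begin{lemma}\label{lem:E}
The function $E$ is finite, and is convex and $M_f$-Lipschitz in $p'$. It is uniformly continuous on $\R^n\times B$ for every bounded set $B$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $\delta_0|p|-M_\ell\le H^i(x,p)\le M_f|p|+M_\ell$. Hence $-M_\ell\le E\le M_f|p'|+M_\ell$, and in \eqref{eq:cell} it suffices to consider functions with $|D\chi|\le C(1+|p'|)$. The continuity properties now follow from those of $H^i$. Convexity follows by taking convex combinations in \eqref{eq:cell}.
\end{proof}

\begin{remark}\label{rem:E}\rm
Let $d=2$ and $g\in C^2$. In \cite[\S~4.2]{AOT} the effective Hamiltonian is defined as $\lim_{m\to\infty}\lambda_m$. In the original coordinates, $-\lambda_m$ is the vanishing discount limit of the problem frozen at $(0,x')$, with running cost $\ell^i+p'f^i_2$ and state constraint $|y_1-g(y_2)|\le m$. It is shown there that this problem has a periodic Lipschitz corrector.

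If $m\ge2\|g\|_\infty+1$, the constraint set contains $S$, so that corrector gives $E\le\lambda_m$. Conversely, let $e$ and $\chi$ satisfy \eqref{eq:cell}. By Lemmas \ref{lem:ext} and \ref{lem:chain}, the undiscounted cost of any constrained trajectory on $[0,T]$ is at least $-eT-C$, with $C$ independent of $T$. Hence $\lambda_m\le e$. The two definitions therefore agree, and $\lambda_m=E$ as soon as $m\ge2\|g\|_\infty+1$.
\end{remark}

\subsection{The comparison principle}
Comparison results of this type are due to Oudet \cite{O} and to Imbert and Monneau \cite{IM}. We include a proof under our assumptions, using the tangential regularization of Barles, Briani and Chasseigne \cite{BBC}.

By coercivity, a bounded continuous subsolution $u$ of \eqref{eq:eff1} is Lipschitz in $\Sigma$. If it is also a subsolution of \eqref{eq:eff2}, the test-functions $\psi(x')+K|x_1|$ with $K$ large show that
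\begin{equation}\label{eq:trace}
\lambda u(0,x')+E\big(x',D_{x'}u(0,x')\big)\le0\qquad\text{in the viscosity sense in }\R^n.
\end{equation}
Uniqueness in Theorem~\ref{th:1} is thus a consequence of the following statement.

\begin{proposition}\label{prop:comp}
Let $u$ and $w$ be bounded and continuous. If $u$ is a subsolution of \eqref{eq:eff1} satisfying \eqref{eq:trace}, and $w$ is a supersolution of \eqref{eq:eff1}--\eqref{eq:eff2}, then $u\le w$.
\end{proposition}
\begin{proof}
Suppose that $\mu=\sup(u-w)>0$. The classical comparison principle in each half-space gives $\mu=\sup_\Gamma(u-w)$. Let $u_h$ be the convolution of $u$ with $\rho_h$ in the variable $x'$, and let $\tilde u=u_h-\beta|x-x_0|^2$.

Fix $\alpha>0$. Choose $\beta>0$ small, then $x_0\in\Gamma$ with $(u-w)(x_0)$ close to $\mu$, then $h$ small. By convexity and Lemma~\ref{lem:E}, we obtain in $B(x_0,r)$
\[
\lambda\tilde u+H^i(x,D\tilde u)\le\alpha\ \text{ a.e. in }\Omega^i,\qquad \lambda\tilde u+E(x',D_{x'}\tilde u)\le\alpha\ \text{ on }\Gamma.
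\]
Moreover the maximum of $\tilde u-w$ over $\overline B(x_0,r)$ is at least $\mu-\alpha$ and is reached at an interior point $\bar x$. We claim that $\lambda(\tilde u-w)(\bar x)\le2\alpha$, which is a contradiction for small $\alpha$.

If $\bar x\notin\Gamma$, the claim follows by doubling the variables. If $\bar x\in\Gamma$, set $p'=D_{x'}\tilde u(\bar x)$ and $e=2\alpha-\lambda\tilde u(\bar x)$. Since $D_{x'}\tilde u$ is continuous, $\partial_{x_1}\tilde u$ belongs to the compact interval
\[
I^i=\{p_1:\ H^i(\bar x,(p_1,p'))\le e\}
\]
a.e.\ in $\Omega^i$ near $\bar x$. So the test-function equal to $\tilde u(0,x')+\min_{p_1\in I^i}p_1x_1$ in $\overline{\Omega^i}$ touches $\tilde u$ from below at $\bar x$. Up to a constant, it also touches $w$ from below. As $H^{+,i}\le H^i$ and $E(\bar x',p')\le e$, condition \eqref{eq:eff2} gives $\lambda w(\bar x)+e\ge0$, which is the claim.
\end{proof}

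\section{Passing from one scale to another}\label{sec:transfer}
In the next statement, the function is adapted to the interface at scale $\eta$ and the curve to the interface at scale $\epsilon$. The important feature is that the linear term $q$ creates no error of order $h$.

\begin{proposition}\label{prop:transfer}
Let $0<\epsilon,\eta\le\delta$ and $h,T\in(0,1]$. Let $w:\R^{1+N}\to\R$ and $\gamma:[0,T]\to\R^{1+N}$ be $M$-Lipschitz, and let $i(\cdot)$ be measurable with $\gamma(t)\in\overline{\Omega^{i(t)}_\epsilon}$ a.e. Let $c(t)\in\R$ and $q(t)\in\R^{1+N}$ be measurable and bounded by $M$. Assume that, for a.e.\ $t$,
\begin{equation}\label{eq:hyp}
-Dw(X)\cdot\dot\gamma(t)\le\Lambda_t(X):=c(t)+q(t)\cdot(X-\gamma(t))\quad\text{for a.e. }X\in\Omega^{i(t)}_\eta\cap B(\gamma(t),2h).
\end{equation}
Then $W(X)=\int\rho_h(z)\,w(X_1,X'+z)\,dz$ satisfies
\[
W(\gamma(0))-W(\gamma(T))\le\int_0^Tc(t)\,dt+C\,\frac\delta h,\qquad C=C(N,M,b).
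\]
\end{proposition}

\begin{proof}
The left side and the integral are bounded in terms of $M$. We may therefore assume that $(b+\sqrt N)\delta\le h/2$.

\paragraph{Step 1: cutting the curve.}
Let $\mathcal T=\{t\in[0,T]:|\gamma_1(t)|\le b\epsilon\}$. Consider an interval $[\alpha,\beta]$ whose interior does not meet $\mathcal T$. On it, $i(t)$ is a.e.\ equal to a constant $i$, and the curves $\gamma+(\sigma^ib\eta,z)$, $|z|\le h$, stay in $\Omega^i_\eta$. Apply Lemma~\ref{lem:chain} to these curves and integrate against $\rho_h(z)\,dz$. Since $\rho$ is even and $\Lambda_t$ is affine,
\begin{equation}\label{eq:long}
W(\gamma(\alpha))-W(\gamma(\beta))\le\int_\alpha^\beta c\,dt+C\delta.
\end{equation}
With a larger $C$, this remains true if we only know that $\mathcal T$ contains no $t$ with $\alpha+\delta<t<\beta$.

If $\mathcal T$ is empty, we are done. Otherwise let $t_0=\min\mathcal T$, and let $t_{j+1}$ be the first element of $\mathcal T$ not smaller than $t_j+\delta$, as long as there is one. Call $t_J$ the last time so defined. Then \eqref{eq:long} holds on $[0,t_0]$, on $[t_J,T]$ and on each $[t_j,t_{j+1}]$. Set
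\[
y_j=\gamma(t_j)/\epsilon\in S,\qquad \rho^j=\rho_h(\cdot-\gamma'(t_j)),\qquad \Phi_j=W(0,\gamma'(t_j))+\epsilon\chi_{\rho^j}(y_j).
\]
By Lemma~\ref{lem:avg}, $|\Phi_j-W(\gamma(t_j))|\le C\delta$. It is therefore enough to prove, for $I=[t_j,t_{j+1}]$, that
\begin{equation}\label{eq:goal}
\Phi_j-\Phi_{j+1}\le\int_Ic\,dt+C\theta\delta,\qquad\text{where }\ \theta=8(2M+b)\frac{|I|}h.
\end{equation}
Let $\theta_0=4^{-N}\min_{|z|\le1/2}\rho(z)/\max\rho$. If $\theta>\theta_0$, then \eqref{eq:goal} follows from \eqref{eq:long}. From now on, $\theta\le\theta_0$.

\paragraph{Step 2: splitting the kernel.}
Set $\xi=\gamma'(t_{j+1})-\gamma'(t_j)$, $m=\gamma'(t_j)+\xi/2$ and $\bar m=(0,m)$. Since $|I|\ge\delta$,
\begin{equation}\label{eq:size}
|\xi|\le\theta h/8,\qquad|\gamma(t)-\bar m|\le\theta h/8\quad\text{for }t\in I.
\end{equation}
Write $\int_Ic\,dt=G_0+G_1$, where
\[
G_0=\int_I\Lambda_t(\bar m)\,dt,\qquad G_1=\int_Iq(t)\cdot(\gamma(t)-\bar m)\,dt.
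\]
Define three kernels, all symmetric about $m$:
\[
k(z)=\int_{-1/2}^{1/2}\rho_h(z-m-\mu\xi)\,d\mu,\qquad k_1(z)=\int_{-1/2}^{1/2}\rho_{h/4}\Big(z-m-\mu\frac\xi\theta\Big)d\mu,\qquad k_0=k-\theta k_1.
\]
By \eqref{eq:size}, $k_1$ is supported in $\overline B(m,5h/16)$, and on this ball $k\ge h^{-N}\min_{|z|\le1/2}\rho$. Since $k_1\le4^Nh^{-N}\max\rho$ and $\theta\le\theta_0$, we get $k_0\ge0$. Moreover
\begin{equation}\label{eq:k0}
\int k_0=1-\theta,\qquad\|Dk_0\|_{L^1}\le\frac Ch,\qquad\|k_0-\rho^j\|_{L^1}+\|k_0-\rho^{j+1}\|_{L^1}\le C\theta.
\end{equation}
Integrating the gradient of $W(0,\cdot)$ along a segment gives the identity
\begin{equation}\label{eq:split}
W(0,\gamma'(t_j))-W(0,\gamma'(t_{j+1}))=-p_k\cdot\xi=-p_{k_0}\cdot\xi-\theta\,p_{k_1}\cdot\xi.
\end{equation}
We estimate the first term with a subcorrector, which does not see $G_1$. We estimate the second with a dilated copy of the curve, which restores $G_1$ exactly.

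\paragraph{Step 3: the subcorrector.}
Let $U(y)=p_{k_0}\cdot y'+\chi_{k_0}(y)$. For $t\in I$, $y\in S$ and $z$ in the support of $k_0$,
\[
|\pi_y(z)-\gamma(t)|\le h/2+(h+h/16)+h/8<2h.
\]
So \eqref{eq:hyp} applies at the points $\pi_y(z)$. Using Lemma~\ref{lem:avg} and the sign and symmetry of $k_0$, we get for a.e.\ $t\in I$ and a.e.\ $y\in S\cap\Omega_1^{i(t)}$,
\[
-DU(y)\cdot\dot\gamma(t)\le\int k_0(z)\Lambda_t(\pi_y(z))\,dz+C\frac\eta h\le(1-\theta)\Lambda_t(\bar m)+C\frac\eta h.
\]
For each $t$, the resulting bound confines $DU$ to a closed convex set. After extending $U$ by Lemma~\ref{lem:ext}, it therefore holds a.e.\ in $\Omega_1^{i(t)}$. Now apply Lemma~\ref{lem:chain}, at scale $\epsilon$, to $\epsilon U(\cdot/\epsilon)$ and $\gamma$:
\[
-p_{k_0}\cdot\xi+\epsilon\chi_{k_0}(y_j)-\epsilon\chi_{k_0}(y_{j+1})\le(1-\theta)G_0+C\theta\delta.
\]
By \eqref{eq:k0} and the first bound of Lemma~\ref{lem:avg}, it follows that
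\begin{equation}\label{eq:part0}
-p_{k_0}\cdot\xi+\epsilon\chi_{\rho^j}(y_j)-\epsilon\chi_{\rho^{j+1}}(y_{j+1})\le(1-\theta)G_0+C\theta\delta.
\end{equation}

\paragraph{Step 4: the dilated excursion.}
There is an index $i$ such that $\sigma^i\gamma_1>b\epsilon$ on $(t_j+\delta,t_{j+1})$; if this interval is empty, take either index. For $|z|\le h/4$, let
\[
\zeta_z(t)=\bar m+(\sigma^ib\eta,z)+\frac{\gamma(t)-\bar m}\theta,\qquad t\in I.
\]
By \eqref{eq:size}, $|\zeta_z(t)-\gamma(t)|\le h$. On $(t_j+\delta,t_{j+1})$ the curve $\zeta_z$ stays in $\Omega^i_\eta$, so Lemma~\ref{lem:chain} applies to it with $\Lambda_t/\theta$. The points $\zeta_z(t_j+\delta)$ and $\zeta_z(t_{j+1})$ are within $C\delta/\theta$ of $(0,m+z-\frac\xi{2\theta})$ and $(0,m+z+\frac\xi{2\theta})$ respectively, and $\Lambda_t(\zeta_z(t))$ is bounded on $I$. Hence
\[
w\Big(0,m+z-\frac\xi{2\theta}\Big)-w\Big(0,m+z+\frac\xi{2\theta}\Big)\le\frac1\theta\int_I\Lambda_t(\zeta_z(t))\,dt+C\frac\delta\theta.
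\]
Integrate against $\rho_{h/4}(z)\,dz$. The left side becomes $-p_{k_1}\cdot\xi/\theta$, and the right side is at most $(G_0+G_1/\theta+C\delta)/\theta$. Multiplying by $\theta^2$,
\begin{equation}\label{eq:part1}
-\theta\,p_{k_1}\cdot\xi\le\theta G_0+G_1+C\theta\delta.
\end{equation}
In view of \eqref{eq:split}, the sum of \eqref{eq:part0} and \eqref{eq:part1} is \eqref{eq:goal}.
\end{proof}

\section{Proof of the error estimates}\label{sec:proofs}
Let $\epsilon,\eta\in(0,\epsilon_0]$, $\delta=\max(\epsilon,\eta)$ and $u=v_\eta$. By Proposition~\ref{prop:basic}, at every point $x\in\Omega^i_\eta$ where $u$ is differentiable,
\begin{equation}\label{eq:sub}
\lambda u(x)-Du(x)\cdot f^i(x,a)\le\ell^i(x,a)\qquad\text{for all }a\in A^i.
\end{equation}
We will use Proposition~\ref{prop:transfer} and Lemma~\ref{lem:avg} for functions that are Lipschitz on a set containing all the points involved. It is understood that they are modified outside this set so as to be globally Lipschitz.

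\subsection{Proof of Theorem~\ref{th:1}}
We may assume that $\omega_\ell\le2M_\ell$.

\paragraph{Step 1: the family $(v_\epsilon)$ is Cauchy.}
Let $T=\min(1,r/(4M_f))$ and $h\le r/8$. We claim that every $\epsilon$-trajectory satisfies
\begin{equation}\label{eq:dpp}
u(\gamma(0))-e^{-\lambda T}u(\gamma(T))\le\int_0^Te^{-\lambda t}\ell(t)\,dt+C\Big(\omega_\ell(2h)+h+\frac\delta h\Big).
\end{equation}
If $|\gamma_1|$ exceeds $r/2$ somewhere in $[0,T]$, then $|\gamma_1|\ge r/4$ on $[0,T]$. On this interval $\gamma$ is then an $\eta$-trajectory too, and \eqref{eq:dpp} follows from dynamic programming.

Otherwise, we treat time as one more tangential variable. Take $N=n+1$, $w(x,\tau)=e^{-\lambda\tau}u(x)$ and the curve $(\gamma(t),t)$. For a.e.\ $(x,\tau)$ within $2h$ of $(\gamma(t),t)$ with $x\in\Omega_\eta^{i(t)}$, we have $x\in\Sigma$, and \eqref{eq:sub} gives
\[
-Dw(x,\tau)\cdot(\dot\gamma(t),1)=e^{-\lambda\tau}\big(\lambda u(x)-Du(x)\cdot\dot\gamma(t)\big)\le e^{-\lambda t}\ell(t)+C(\omega_\ell(2h)+h).
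\]
Proposition~\ref{prop:transfer} with $q=0$ yields \eqref{eq:dpp}, because $|W-w|\le Ch$ along the curve.

Apply \eqref{eq:dpp} on each interval $[jT,(j+1)T]$, multiply by $e^{-\lambda jT}$, sum over $j$, and minimize over the trajectories. Then exchange $\epsilon$ and $\eta$, and rename $2h$ as $h$. We obtain
\[
\|v_\epsilon-v_\eta\|_\infty\le C\big(\omega_\ell(h)+h+\delta/h\big)
\]
for $h\le r/4$; for $r/4<h\le1$ this is trivial. So $v_\epsilon$ converges uniformly to a bounded continuous function $v$, and letting $\eta\to0$ gives the estimate of the theorem. By stability, $v$ solves \eqref{eq:eff1}. It remains to check \eqref{eq:eff2}.

\paragraph{Step 2: the subsolution inequality.}
Fix $x'$ and $h\le1$. Use Lemma~\ref{lem:avg} with $N=n$, $w=v_\eta$ and $k=\rho_h(\cdot-x')$. For small $\eta$, \eqref{eq:sub} and Jensen's inequality show that $\chi_k$ satisfies \eqref{eq:cell} with $p'=p_k$ and
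\[
e=-\lambda v_\eta(0,x')+\omega_\ell(2h)+C(h+\eta/h).
\]
Letting $\eta\to0$, we find
\[
\lambda v(0,x')+E\big(x',D(\rho_h*v(0,\cdot))(x')\big)\le\omega_\ell(2h)+Ch.
\]
By stability as $h\to0$, $v$ satisfies \eqref{eq:trace}. This is the required inequality for $E$.

Next, let $v-\varphi$ have a local maximum at $\bar x\in\Gamma$, and let $a\in A^i$ satisfy $\sigma^if^i_1(\bar x,a)>0$. The curve starting from $\bar x$ with constant control $a$ lies in $\Omega^i$ for $t$ in some interval $(0,t_0]$. On compact subintervals it is an $\epsilon$-trajectory for all small $\epsilon$. Hence $v$ satisfies the dynamic programming inequality along it, and
\[
\lambda v(\bar x)-D\varphi^i(\bar x)\cdot f^i(\bar x,a)-\ell^i(\bar x,a)\le0.
\]
By [H2] and [H3], this extends to the controls with $f^i_1(\bar x,a)=0$. Thus $\lambda v(\bar x)+H^{+,i}(\bar x,D\varphi^i(\bar x))\le0$.

\paragraph{Step 3: the supersolution inequality.}
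Let $v-\varphi$ have a local minimum at $\bar x\in\Gamma$. Set $p^i=D\varphi^i(\bar x)$ and $p'=D_{x'}\varphi(\bar x)$. Take any $e$ larger than $E(\bar x',p')$ and than both numbers $H^{+,i}(\bar x,p^i)$. We have to show that $\lambda v(\bar x)+e\ge0$.

Choose $\chi$ satisfying \eqref{eq:cell} at $(\bar x',p')$, and extend $U=p'\cdot y'+\chi$ by Lemma~\ref{lem:ext}. By [H2] and the minimax theorem, $H^{+,i}(\bar x,p)=\inf_{\mu\ge0}H^i(\bar x,p-\mu\sigma^ie_1)$. So there are $\mu^i\ge0$ with
\begin{equation}\label{eq:mu}
H^i(\bar x,p^i-\mu^i\sigma^ie_1)\le e.
\end{equation}
Let $T>0$ be small, and let $\gamma$ be an $\epsilon$-trajectory from $\bar x$ whose cost is at most $v_\epsilon(\bar x)+\epsilon$. Let $t_*$ be the last time in $[0,T]$ at which $|\gamma_1|\le b\epsilon$. Below, the terms $o(T)$ are uniform in $\epsilon$. Lemma~\ref{lem:chain} applied to $\epsilon U(\cdot/\epsilon)$ gives
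\[
-p'\cdot(\gamma'(t_*)-\bar x')\le\int_0^{t_*}(\ell(t)+e)\,dt+o(T)+C\epsilon.
\]
On $(t_*,T]$ the trajectory stays on one side $i$, and $\sigma^i(\gamma_1(T)-\gamma_1(t_*))\ge0$. So \eqref{eq:mu} gives
\[
-p^i\cdot(\gamma(T)-\gamma(t_*))\le\int_{t_*}^T(\ell(t)+e)\,dt+o(T).
\]
Adding these inequalities and expanding $\varphi$ at $\bar x$,
\[
v(\bar x)-v(\gamma(T))\le\varphi(\bar x)-\varphi(\gamma(T))\le\int_0^T\ell(t)\,dt+eT+o(T)+C\epsilon.
\]
On the other hand, by the choice of $\gamma$,
\[
v(\bar x)-v(\gamma(T))\ge\int_0^T\ell(t)\,dt-\lambda Tv(\bar x)-CT^2-\epsilon-2\|v_\epsilon-v\|_\infty.
\]
We compare the two bounds, let $\epsilon\to0$, divide by $T$ and let $T\to0$. This gives $\lambda v(\bar x)+e\ge0$. Uniqueness was proved in \S~\ref{sec:eff}. \qed

\subsection{Proof of Theorem~\ref{th:2}}
Under [H4]$_s$, the convex sets $F^i(x)$ contain a fixed ball centered at $0$ for all $x$. So $u=v_\eta$ is Lipschitz in $\R^d$, uniformly in $\eta$. Let $h=\delta^{1/(1+s)}$. We may assume that $\delta$ is so small that $\sqrt n\,\delta\le h$. Fix an $\epsilon$-trajectory $\gamma$ starting from $x_0$.

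The argument of the previous proof loses a term of order $h$ twice: in freezing the data, and in mollifying $u$. The first loss is avoided by using $q$. To avoid the second, we replace $u$ by a maximum of tilted translates, whose mollification is not much smaller than $u$ at $x_0$.

\paragraph{Step 1: linearization along the trajectory.}
For a given $t$, write $i=i(t)$, $a=a(t)$ and $\vartheta(x)=\kappa^i(\gamma(t),a)/\kappa^i(x,a)$. Then $\dot\gamma(t)=\vartheta(x)f^i(x,a)$ for all $x$. Multiplying \eqref{eq:sub} by $\vartheta(x)$ gives
\[
\lambda u(x)-Du(x)\cdot\dot\gamma(t)\le\vartheta(x)\ell^i(x,a)+(1-\vartheta(x))\lambda u(x).
\]
Since $\vartheta(\gamma(t))=1$, replacing $u(x)$ by $u(\gamma(t))$ on the right costs $O(|x-\gamma(t)|^2)$. By Taylor's formula, for a.e.\ $x\in\Omega_\eta^{i(t)}\cap B(\gamma(t),4h)$,
\begin{equation}\label{eq:lin}
\lambda u(x)-Du(x)\cdot\dot\gamma(t)\le\ell(t)+Q(t)\cdot(x-\gamma(t))+Ch^s,
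\end{equation}
where
\[
Q(t)=D_x\ell^i(\gamma(t),a)+\big(\ell(t)-\lambda u(\gamma(t))\big)D\vartheta(\gamma(t))
\]
is bounded and measurable. With $Q'$ its tangential part, set
\[
P(t)=\int_t^\infty e^{-\lambda(\tau-t)}Q'(\tau)\,d\tau\in\R^n.
\]
Then $P$ is bounded and Lipschitz, and $\dot P=\lambda P-Q'$.

\paragraph{Step 2: a subsolution in a larger space.}
Let $Z=\{z\in\eta\Z^n:|z|\le2h\}$. For $(x,\Pi,\tau)\in\R^d\times\R^n\times\R$, define
\[
w(x,\Pi,\tau)=e^{-\lambda\tau}\max_{z\in Z}\big(u(x_1,x'+z)-\Pi\cdot z\big),\qquad\hat\gamma(t)=(\gamma(t),P(t),t).
\]
Thus $N=2n+1$. For bounded $\Pi$ and $\tau$, the function $w$ is Lipschitz, uniformly in $\eta$ and $h$. At almost every point, its gradient is that of a term achieving the maximum. The translations by $(0,z)$, $z\in Z$, preserve $\Omega^i_\eta$.

Let $t\in[0,1]$, and let $(x,\Pi,\tau)\in B(\hat\gamma(t),2h)$ with $x\in\Omega_\eta^{i(t)}$. Call $z$ a maximizer and put $\tilde x=x+(0,z)$. Almost everywhere, \eqref{eq:lin} at $\tilde x$ gives
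\begin{align*}
-Dw\cdot\dot{\hat\gamma}(t)&=e^{-\lambda\tau}\Big(\lambda u(\tilde x)-Du(\tilde x)\cdot\dot\gamma(t)-Q'(t)\cdot z+\lambda(P(t)-\Pi)\cdot z\Big)\\
&\le e^{-\lambda\tau}\Big(\ell(t)+Q(t)\cdot(x-\gamma(t))+Ch^s\Big)\\
&\le e^{-\lambda t}\Big(\ell(t)+Q(t)\cdot(x-\gamma(t))-\lambda\ell(t)(\tau-t)\Big)+Ch^s.
\end{align*}
In the second line the terms $Q'(t)\cdot z$ have cancelled, and we have used $|(P(t)-\Pi)\cdot z|\le4h^2$. This is \eqref{eq:hyp} with $c(t)=e^{-\lambda t}\ell(t)+Ch^s$.

Set $\Psi(t)=W(\gamma(t),P(t),0)$, a bounded function. Proposition~\ref{prop:transfer} gives
\[
\Psi(0)-e^{-\lambda}\Psi(1)\le\int_0^1e^{-\lambda t}\ell(t)\,dt+C(h^s+\delta/h).
\]
The same applies to $(\gamma,P)(j+\cdot)$ for every integer $j\ge0$. Summing with the weights $e^{-\lambda j}$,
\begin{equation}\label{eq:Psi}
\Psi(0)\le\int_0^\infty e^{-\lambda t}\ell(t)\,dt+C(h^s+\delta/h).
\end{equation}

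\paragraph{Step 3: the value at the initial point.}
Let $(\zeta,\pi,\tau)\in\R^n\times\R^n\times\R$ have norm at most $h$. There is $z\in Z$ with $|z+\zeta|\le\sqrt n\,\eta$. Using this $z$ in the definition of $w$,
\[
w\big(x_0+(0,\zeta),P(0)+\pi,\tau\big)\ge u(x_0)+P(0)\cdot\zeta-\lambda u(x_0)\tau-C(h^2+\eta).
\]
The linear terms vanish when we integrate against $\rho_h$. So $\Psi(0)\ge u(x_0)-C(h^2+\eta)$. Combining this with \eqref{eq:Psi} and minimizing over $\gamma$,
\[
v_\eta(x_0)\le v_\epsilon(x_0)+C\delta^{s/(1+s)}.
\]
We exchange $\epsilon$ and $\eta$, and let $\eta\to0$. \qed

\section{Optimality: proof of Theorem~\ref{th:3}}\label{sec:opt}
In the examples, moving in the direction $-e_1$ is rewarded in the medium $R$ where $x_2>0$. Moving in the direction $e_1$ is rewarded in the medium $L$ where $x_2<0$. With a flat interface, no closed loop makes a profit. With an oscillating one, both media are present in a layer of thickness of order $\epsilon$, and each loop in this layer earns an amount of order $\epsilon$.

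\subsection{The data}
Let $\omega$ be the given modulus in case (a), $\omega(t)=t^s$ in case (b), and $\omega(t)=t$ in case (c). Put $Y=\tanh x_2$. For $i=L,R$ we list basic pairs (velocity, cost). In all cases we take
\begin{equation}\label{eq:free}
(\alpha,|\alpha_1|),\qquad\alpha\in\R^d,\ |\alpha|\le1.
\end{equation}
In cases (a) and (b) we add
\[
\big(-\sigma^i\omega(\theta)e_1,\ \ 2\omega(|\theta-\sigma^iY|)-\omega(\theta)\big),\qquad\theta\in[0,1].
\]
In case (c) we add instead the single pair $(-Ye_1,\,-\sigma^iY)$.

An element of $A^i$ consists of $d+2$ labels of basic pairs and $d+2$ nonnegative weights of sum one, and $(f^i,\ell^i)$ is the corresponding convex combination. The sets $A^i$ are compact, [H2] holds by Carath\'eodory's theorem, and [H3] holds by \eqref{eq:free}. Assumptions [H0], [H1] and the regularity stated in the theorem are clear from the formulas; in case (a) one uses the subadditivity of $\omega$. The data have three properties.
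\begin{description}
\item{(P1)} $\ell^i\ge\sigma^if^i_1$ everywhere.
\item{(P2)} $\ell^i\ge|f^i_1|$ where $\sigma^iY\le0$.
\item{(P3)} Where $\sigma^iY\ge0$, some control of $A^i$ has velocity $-\sigma^i\omega(|Y|)e_1$ and cost $-\omega(|Y|)$.
\end{description}
Indeed, (P1) and (P2) hold for the basic pairs and pass to convex combinations. For (P3), take $\theta=|Y|$ in cases (a) and (b), and the additional pair in case (c).

\subsection{A lower bound for $v$}
By (P1), $H^i(x,-\sigma^ie_1)\le0$. Hence $u(x)=\max(-|x_1|,-M_\ell/\lambda)$ is a bounded subsolution of \eqref{eq:eff1}, and it vanishes on $\Gamma$.

If $x_2\ge0$, then $\ell^i\ge f^i_1$ for both $i$, by (P1) for $R$ and (P2) for $L$. So $\chi(y)=-y_1$ satisfies \eqref{eq:cell} with $p'=0$ and $e=0$. If $x_2\le0$, the same holds with $\chi(y)=y_1$. Thus $E(\cdot,0)\le0$ and $u$ satisfies \eqref{eq:trace}. Proposition~\ref{prop:comp} gives
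\begin{equation}\label{eq:v0}
v(0)\ge0.
\end{equation}

\subsection{An upper bound for $v_\epsilon$}
Define $h$ by $h\,\omega(h)=\epsilon$. As $\epsilon\to0$, both $h$ and $\epsilon/h=\omega(h)$ tend to $0$. Let $g_-=\min g<g_+=\max g$. By periodicity, we can choose points $x'_\pm\in\R^n$, within $\sqrt n\,\epsilon$ of $(\pm3h,0,\dots,0)$, such that
\[
g(x'_+/\epsilon)=g_-,\qquad g(x'_-/\epsilon)=g_+.
\]
For small $\epsilon$, we have $\pm Y\ge h$ at $x'_\pm$. Consider the rectangular loop
\[
(\epsilon g_+,x'_+)\to(\epsilon g_-,x'_+)\to(\epsilon g_-,x'_-)\to(\epsilon g_+,x'_-)\to(\epsilon g_+,x'_+).
\]
Its first and last sides lie in $\overline{\Omega^R_\epsilon}$, and the other two lie in $\overline{\Omega^L_\epsilon}$.

We run the first and third sides with the controls of (P3). Each of them takes a time at most $\epsilon(g_+-g_-)/\omega(h)=(g_+-g_-)h$, and has undiscounted cost $-\epsilon(g_+-g_-)$. We run the other two sides at unit speed and zero cost, using \eqref{eq:free}. The running cost is then never positive, one loop lasts at most $Ch$, and its undiscounted cost is $-2\epsilon(g_+-g_-)$.

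With the controls \eqref{eq:free}, the first corner is reached from the origin in a time at most $Ch$ and at a cost at most $C\epsilon$. Repeating the loop forever gives, for small $\epsilon$,
\[
v_\epsilon(0)\le C\epsilon-2\epsilon(g_+-g_-)\sum_{j\ge2}e^{-\lambda Chj}\le-c\,\frac\epsilon h.
\]
Together with \eqref{eq:v0}, this yields $v(0)-v_\epsilon(0)\ge c\,\epsilon/h$.

In case (b), $\epsilon/h=\epsilon^{s/(1+s)}$. In case (c), $\epsilon/h=\epsilon^{1/2}$. In case (a), concavity gives $h\le\omega(h)/\omega(1)$, so that $\mathcal R(\epsilon)\le\omega(h)+h+\epsilon/h\le C\epsilon/h$. Theorem~\ref{th:3} is proved. \qed

\end{document}
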